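\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bk}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Saturation of the correlation length and failure of Ornstein--Zernike asymptotics\\ without ferromagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an Ising ferromagnet with exponentially decaying couplings, the correlation length equals the range of the interaction at high temperature exactly when a summability condition holds. We treat couplings of arbitrary sign, in any dimension, at high temperature or small density. The condition remains sufficient but is no longer necessary. For couplings $\pm\nn{x}^\alpha e^{-c\nn{x}}$, reversing the sign moves the threshold from $\alpha=-(d+1)/2$ to $\alpha=(3-d)/2$, and for oscillating couplings the threshold is a linear function of a phase. In the new part of the saturation regime, the pair correlation function is neither of Ornstein--Zernike type nor proportional to the interaction. We compute its asymptotics exactly.
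\end{abstract}

\maketitle

Ornstein and Zernike~\cite{OZ,Zernike} expressed the inverse of the pair correlation function $G$, viewed as a convolution kernel, as a local term minus a direct correlation function. When the latter has a strictly larger rate of exponential decay than $G$, their theory predicts
\begin{equation}\label{eq:OZ}
G(x)\sim B\,\nn{x}^{-(d-1)/2}e^{-\nu\nn{x}},
\end{equation}
where $\nn{\cdot}$ is the Euclidean norm. Aoun, Ioffe, Ott and Velenik~\cite{AIOV-PRE,AIOV-CMP} discovered that~\eqref{eq:OZ} can fail at arbitrarily high temperature if the interaction decays exponentially. The rate $\nu$ may \emph{saturate}, that is, coincide with the decay rate of the interaction on a whole interval of temperatures, and they found a necessary and sufficient condition for this.

Aoun, Ott and Velenik removed a regularity assumption from this criterion and proved, for natural classes of couplings, that $G$ is asymptotically proportional to the interaction in the saturation regime~\cite{AOV-sat}. They also established OZ behavior outside this regime~\cite{AOV-OZ}. The saturation point and low temperatures are studied in~\cite{AK}; see also~\cite{LS}. All these works assume nonnegative couplings. Whether the picture changes without this assumption is left open in the conclusion of~\cite{AIOV-PRE}. For repulsive interactions, we know only of non-rigorous analyses of the poles of the structure factor, such as~\cite{HAE,CN}.

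We show here that the picture does change, and we find the criterion that replaces summability. We begin with the isotropic antiferromagnet, which we classify completely. We then state the general results, illustrate them, describe the mechanism informally, and give the proofs.

\section{Overview: the isotropic antiferromagnet}

Consider the Ising model on $\Z^d$ with formal Boltzmann weight
\[
\exp\Bigl(\beta\sum_{\{x,y\}}J_{y-x}\sigma_x\sigma_y+h\sum_x\sigma_x\Bigr),
\]
where $J$ is real and even, $J_0=0$, $\beta>0$ and $h\in\R$. The Gibbs measure is unique in the regimes considered below. Set $G(x)=\bk{\sigma_0\sigma_x}-\bk{\sigma_0}\bk{\sigma_x}$. Since $G$ may change sign, we define the inverse correlation length through the convergence domain of its Laplace transform:
\begin{equation}\label{eq:nu}
\sC=\Bigl\{t\in\R^d:\sum_x|G(x)|e^{t\cdot x}<\infty\Bigr\},\qquad \nu(s)=\sup_{t\in\sC}t\cdot s .
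\end{equation}
For a ferromagnet at high temperature, this is the usual rate of decay in direction $s$.

Let $h=0$, $c>0$, $\alpha\in\R$, and put
\begin{equation}\label{eq:gamma}
\gamma=\alpha+\tfrac{d+1}{2}.
\end{equation}
For $J_x=\nn{x}^\alpha e^{-c\nn{x}}$, the result of~\cite{AIOV-PRE} is that $\nu=c$ at small $\beta$ if $\gamma<0$, and $\nu<c$ if $\gamma\ge0$. For the opposite sign, we obtain the following.

\begin{theorem}\label{thm:AF}
Let $J_x=-\nn{x}^\alpha e^{-c\nn{x}}$, $h=0$ and $\nn{s}=1$. For all sufficiently small $\beta$:
\begin{itemize}
\item $\nu(s)<c$ if $\gamma>2$, or if $\gamma=2$ and either $d=1$ or $d\geq8$;
\item $\nu(s)>c$ if $(d,\alpha)$ is one of $(1,0)$, $(3,-1)$, $(3,0)$, $(5,-1)$;
\item $\nu(s)=c$ in all other cases.
\end{itemize}
\end{theorem}

Saturation thus extends over two more units of $\alpha$. In the four exceptional cases the interaction is screened: correlations decay exponentially faster than the couplings, which is impossible in a ferromagnet.

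The form of $G$ also changes. For $0<\gamma<2$, $\gamma\ne1$ and fixed small $\beta$, we prove that, along any ray,
\begin{equation}\label{eq:AFasymp}
G(x)\sim-\frac{\gamma\sin(\pi\gamma)}{\pi\beta}\Bigl(\frac{c}{2\pi}\Bigr)^{d-1}\nn{x}^{-\alpha-d-1}e^{-c\nn{x}} .
\end{equation}
The exponent $\alpha$ is reflected about $-(d+1)/2$, and the amplitude is exactly proportional to the temperature. For $1<\gamma<2$, distant spins are positively correlated although every coupling is negative.

\section{General setting}

Let $|\cdot|$ be a norm on $\R^d$ and $\sW=\{t: t\cdot x\le|x|\text{ for all }x\}$ its dual ball. A vector $t\in\sW$ is \emph{dual} to $s$ if $t\cdot s=|s|$. We always assume that
\begin{equation}\label{eq:Jbound}
|J_x|\le e^{-|x|+o(|x|)},
\end{equation}
and \emph{saturation} in direction $s$ means $\nu(s)=|s|$. We write
\[
\nn{f}_t=\sum_x|f(x)|e^{t\cdot x},\qquad \bbJ(z)=\sum_xJ_xe^{z\cdot x},\qquad \bbG(z)=\sum_xG(x)e^{z\cdot x}.
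\]

Fix $\beta_1<\infty$. A statement holds \emph{in the dilute regime} if it holds whenever $\beta\le\beta_1$ and $\beta/\cosh^2h$ is small enough. This covers high temperature in any field. It also covers the associated lattice gas at any fixed temperature and small density. The natural large parameter is
\[
\lambda=\frac1{\beta G(0)},
\]
which is of order $\beta^{-1}\cosh^2h$ and equals $1/\beta$ when $h=0$.

For $h=0$ and $J_x=e^{-|x|+o(|x|)}>0$, the criterion of~\cite{AOV-sat} states that saturation occurs in direction $s$ at small $\beta$ if and only if $\bbJ(t)<\infty$ for some $t$ dual to $s$. Our first general result contains it.

\begin{theorem}\label{thm:sum}
Suppose that $|J_x|=e^{-|x|+o(|x|)}$, with arbitrary signs. The following hold in the dilute regime.
\begin{itemize}
\item[(a)] If $\nn{J}_t<\infty$ for some $t$ dual to $s$, then $\nu(s)=|s|$.
\item[(b)] If there is no such $t$, and $J^-=\max(-J,0)$ satisfies $\sup_{t\in\sW}\nn{J^-}_t<\infty$, then $\nu(s)<|s|$.
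\end{itemize}
\end{theorem}

Theorem~\ref{thm:AF} shows that (b) is false without a condition on $J^-$. To obtain the new criterion, we make two assumptions near a direction $s$, normalized by $|s|=1$. Elsewhere we require only~\eqref{eq:Jbound}.

\smallskip\noindent
\textbf{(H1)} The norm is $C^\infty$ near $s$, and its unit sphere has positive Gaussian curvature at $s$. (This is automatic for $d=1$.)

\smallskip\noindent
There is then a unique $t$ dual to $s$, and a linear bijection $L:\R^{d-1}\to t^\perp$ with $|s+Ly|=1+\frac12\nn{y}^2+O(\nn{y}^3)$. We set $V=(2\pi)^{(d-1)/2}|\det(s,L)|$.

\smallskip\noindent
\textbf{(H2)} For all large $x$ in an open cone containing $s$,
\[
J_x=e^{-|x|}\sum_{q\in Q}a_q(x)e^{iq\cdot x},
\]
where $Q\subset(\R/2\pi\Z)^d$ is finite and nonempty. The functions $a_q$ are smooth and complex-valued, with $|\partial^ma_q(x)|\le C_m|x|^{\alpha-|m|}$ for every multi-index $m$. Moreover, $a_q(x)/|x|^\alpha\to A_q\ne0$ as $|x|\to\infty$ with $x/|x|\to s$.

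\smallskip
Define $\gamma$ by~\eqref{eq:gamma}, take arguments in $(-\pi,\pi]$, and let
\[
\varphi=\min_{q\in Q}|\arg A_q|\in[0,\pi].
\]
When $Q=\{0\}$, we have $\varphi=0$ for a ferromagnet and $\varphi=\pi$ for an antiferromagnet. The main result is the following.

\begin{theorem}\label{thm:phase}
Assume (H1) and (H2). The following hold in the dilute regime.
\begin{itemize}
\item[(a)] If $\gamma<2\varphi/\pi$, then $\nu(s)\ge1$, with equality if $\gamma\ne1$.
\item[(b)] If $\gamma>2\varphi/\pi$, then $\nu(s)<1$. More precisely, $\nu(s)=1-(\mu+o(1))\lambda^{-1/\gamma}$ as $\lambda\to\infty$, where
\[
\mu=\max_{q:\,|\arg A_q|<\pi\gamma/2}\bigl(V\Gamma(\gamma)|A_q|\bigr)^{1/\gamma}\cos\Bigl(\frac{\arg A_q}{\gamma}\Bigr)>0 .
\]
\end{itemize}
\end{theorem}

The exclusion of $\gamma=1$ in the equality is necessary, by Theorem~\ref{thm:AF}. The sharp asymptotics of $G$ in case (a) are given in Theorem~\ref{thm:asymp} below.

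\section{Examples}

On $\Z$, let $J_x=\cos(q|x|+\theta)\,|x|^\alpha e^{-|x|}$ with $0<q<\pi$ and $|\theta|\le\pi$. Then $A_{\pm q}=\frac12e^{\pm i\theta}$ for $s=1$, and the threshold is
\[
\alpha=\frac{2|\theta|}{\pi}-1 .
\]
Every value between the ferromagnetic threshold $-1$ and the antiferromagnetic threshold $1$ occurs.

On $\Z^2$, let $J_x=(x_1^2-x_2^2)\nn{x}^{\alpha-2}e^{-\nn{x}}$ with $-\frac32<\alpha<\frac12$ and $\alpha\neq-\frac12$. Directions with $|s_2|>|s_1|$ are saturated, and those with $|s_1|>|s_2|$ are not.

Finally, compare the couplings
\[
-\nn{x}^\alpha e^{-\nn{x}}\qquad\text{and}\qquad-\bigl(2-(-1)^{x_1}\bigr)\nn{x}^\alpha e^{-\nn{x}} .
\]
Both are negative, and their ratio lies between $1$ and $3$. The first has $\varphi=\pi$. The second has a positive amplitude at $q=(\pi,0,\dots,0)$, so $\varphi=0$. For $0<\gamma<2$, $\gamma\ne1$, only the first saturates. Hence, unlike for ferromagnets, no criterion can depend only on the signs and orders of magnitude of the couplings.

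\section{The underlying mechanism}

We first describe the argument informally. The direct correlation function equals $\beta J$ up to a term with a strictly larger decay rate, so that $\beta\bbG\approx1/(\lambda-\bbJ)$. Correlations decay more slowly than $J$ when $\bbJ$ takes the large positive value $\lambda$ at a point whose real part is interior to $\sW$. For a ferromagnet, this happens as soon as $\bbJ$ is unbounded.

In general, $\bbJ$ behaves near the boundary point $t-iq$ like a positive multiple of $A_qw^{-\gamma}$, where the local coordinate $w$ ranges over a right half-plane. Its values fill a sector of half-angle $\pi\gamma/2$ around $A_q$. This sector contains the positive real axis when $\pi\gamma/2>|\arg A_q|$, which is the criterion of Theorem~\ref{thm:phase}. Otherwise $\bbG$ has no pole. For $\gamma>0$, its leading singularity is then that of $-1/\bbJ\propto w^\gamma$, which explains the reflected exponent in~\eqref{eq:AFasymp}. Reflections of this kind are known in renewal theory~\cite{GL} and for fluids with power-law forces~\cite{AM}.

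\section{Proofs of the saturation criteria}

\subsection{The direct correlation function}

Constants in this subsection depend only on $J$, the norm and $\beta_1$.

\begin{lemma}\label{lem:OZ}
In the dilute regime, the Gibbs measure is unique, $\lambda$ is of order $\beta^{-1}\cosh^2h$, and $G$ has the convolution inverse
\[
M=\beta(\lambda\delta_0-J-r),\qquad |r(x)|\le Ce^{-3|x|/2},
\]
with $r$ real and even. For $x\ne0$, the constant $C$ can be replaced by $C\beta$.
\end{lemma}

The proof combines analyticity in the couplings with decoupling across hyperplanes. The first ingredient is classical~\cite{Israel}, and we prove the version we need by a site-removal induction of the type used in~\cite{Barvinok}. The second goes back to Spencer~\cite{Spencer}; see~\cite{PL} for lattice spin systems.

\begin{proof}
\emph{Step 1: complex couplings.} Set $K_*=\beta e^{3/4}\sum_x|J_x|e^{3|x|/4}$ and $\chi=\cosh^{-2}h$. In the dilute regime, either $\beta$ is small or $|h|$ is large. In both cases, on the disc $|\zeta-h|\le3K_*$,
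\[
|\tanh\zeta|\le2,\qquad C_1^{-1}\chi\le|1-\tanh^2\zeta|\le C_1\chi,
\]
and we may assume $C_1\chi K_*\le\frac14$. In particular, Dobrushin's uniqueness condition holds~\cite{FV}.

Consider a finite set $\Lambda$ with complex symmetric couplings $K_{xy}$ and complex fields $h_x$ such that
\begin{equation}\label{eq:class}
|h_x-h|+\sum_{y\in\Lambda}|K_{xy}|\le K_*\qquad\text{for all }x\in\Lambda .
\end{equation}
Write $Z$ for the partition function, $m_x=\bk{\sigma_x}$, and $G_{xy}=\partial m_x/\partial h_y$. Matrices are measured in the maximal row-sum norm. We claim that $Z\ne0$, that $m_x=\tanh(h_x+\phi_x)$ with $|\phi_x|\le2K_*$, and that
\begin{equation}\label{eq:DE}
G=D(I+E),\qquad D=\operatorname{diag}(1-m_x^2),\qquad \nn{E}\le2C_1\chi K_*\le\tfrac12 .
\end{equation}
These statements imply $|m_x|\le2$ and $\nn{G}\le2C_1\chi$.

We argue by induction on $|\Lambda|$. Remove a site $x$ and give the remaining sites the fields $h_y+\tau K_{xy}$, with $\tau\in[-1,1]$. This preserves~\eqref{eq:class}. Marking the smaller system by $\tau$, we have $Z^\tau\ne0$ and
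\[
\frac{Z^{1}}{Z^{-1}}=e^{2\phi_x},\qquad \phi_x=\frac12\int_{-1}^1\sum_yK_{xy}m_y^\tau\,\dd\tau .
\]
Thus $|\phi_x|\le 2K_*$ and $Z=2Z^{-1}e^{\phi_x}\cosh(h_x+\phi_x)\ne0$, where $Z^{\pm1}$ stands for $Z^\tau$ at $\tau=\pm1$. Also $m_x=\tanh(h_x+\phi_x)$. Differentiating with respect to $h_v$ gives~\eqref{eq:DE}, with $E_{xx}=0$ and $E_{xv}=\frac12\int_{-1}^1\sum_yK_{xy}G^\tau_{yv}\,\dd\tau$ for $v\ne x$. This proves the claim.

Consequently $M=G^{-1}$ exists, is holomorphic in the couplings, and satisfies
\begin{equation}\label{eq:Mbound}
\nn{M-D^{-1}}\le2\nn{E}\,\nn{D^{-1}}\le4C_1^2K_* .
\end{equation}

\emph{Step 2: one cut.} Split $\Lambda$ into two sets $A$ and $B$, and multiply the couplings between them by $\xi$. At $\xi=0$, the two parts are independent and $G$ is block diagonal. Independence also gives
\[
\partial_\xi G_{uv}\big|_{\xi=0}=\sum_{a\in A,\,b\in B}G_{ua}K_{ab}G_{bv}\qquad(u\in A,\ v\in B).
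\]
Since $\partial_\xi M=-M(\partial_\xi G)M$, we get $M_{xy}+\xi K_{xy}=O(\xi^2)$ for $x\in A$ and $y\in B$.

\emph{Step 3: many cuts.} Take $h_u\equiv h$. Fix $x\ne y$ and $t\in\sW$ dual to $x-y$. For each $j\in\Z$, cut $\Lambda$ into $\{t\cdot u<j\}$ and $\{t\cdot u\ge j\}$. Define $K_{uv}$ as $\beta J_{u-v}$ times the product of the variables $\xi_j$ over the cuts separating $u$ from $v$. There are at most $|u-v|+1$ such cuts, so~\eqref{eq:class} holds on the polydisc $|\xi_j|\le e^{3/4}$.

On this polydisc, $M_{xy}+K_{xy}$ is holomorphic and bounded by $C\beta$, by~\eqref{eq:Mbound}. By Step 2, it vanishes to second order in each of the at least $|x-y|-1$ variables whose cuts separate $x$ from $y$. The Schwarz lemma, evaluated at $\xi_j\equiv1$, yields
\[
|M_{xy}+\beta J_{x-y}|\le C\beta e^{-3|x-y|/2}.
\]
The argument also applies, for every $h$, to complex $\beta$ in a fixed small disc. By Step 2, $M_{xy}+\beta J_{x-y}$ vanishes to second order at $\beta=0$. Another use of the Schwarz lemma replaces $C\beta$ by $C\beta^2$. The diagonal entries are controlled by~\eqref{eq:Mbound}, since $D_{xx}=G_{xx}$.

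These bounds are uniform in $\Lambda$. Let $\Lambda\uparrow\Z^d$ along a subsequence on which all entries of $M$ converge. By dominated convergence, the limit is a symmetric inverse of $G$ with summable rows. Such an inverse is unique, hence translation invariant.
\end{proof}

Let $\hat r(z)=\sum_xr(x)e^{z\cdot x}$. This function is holomorphic and uniformly bounded for $\Re z\in\frac54\sW$. Set
\[
\bbD(z)=\lambda-\bbJ(z)-\hat r(z).
\]

\begin{lemma}\label{lem:zeros}
The set $\sC$ is convex and contains $0$. Moreover:
\begin{itemize}
\item[(i)] If $t\in\sC\cap\operatorname{int}\sW$, then $\beta\bbG\bbD=1$ on $t+i\R^d$. In particular, $\bbD$ has no zero there.
\item[(ii)] If $t\in\operatorname{int}\sW$ and $\bbD$ has no zero on $[0,t]+i\R^d$, then $t\in\operatorname{int}\sC$.
\item[(iii)] If $t\in\sC\cap\sW$, $\nn{J}_t<\infty$ and $t'\in\sC$, then $\nn{J}_{(1-\tau)t+\tau t'}<\infty$ for small $\tau>0$.
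\end{itemize}
\end{lemma}

\begin{proof}
Convexity follows from H\"older's inequality, and (i) follows from $M*G=\delta_0$. In (ii), $1/\bbD$ is periodic and holomorphic in the tube over a convex neighborhood of $[0,t]$. Its Laurent series converges absolutely there, and its coefficients are $\beta G(x)$, by (i) at the origin.

For (iii), note that $\nn{\cdot}_t$ is submultiplicative under convolution, and that $\nn{f}_0\le\nn{f}_t$ for even $f$. Let $M'$ be the restriction of $M$ to a large ball, and $e=\delta_0-M'*G=(M-M')*G$. Then $\nn{e}_t<1$ and $\nn{e}_{t'}<\infty$. By H\"older's inequality, $\nn{e}_{(1-\tau)t+\tau t'}<1$ for small $\tau$. Hence $M=M'*\sum_{n\ge0}e^{*n}$ is finite in that norm. So is $r$, and therefore so is $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}

The assumption on $|J_x|$ implies that $\nn{J}_t=\infty$ for $t\notin\sW$.

(a) When $\lambda>\nn{J+r}_t$, the series
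\begin{equation}\label{eq:Neumann}
\beta G=\sum_{n\ge0}\lambda^{-n-1}(J+r)^{*n}
\end{equation}
shows that $t\in\sC$, so $\nu(s)\ge|s|$. If some $t'\in\sC$ had $t'\cdot s>|s|$, Lemma~\ref{lem:zeros}(iii) would make $\nn{J}$ finite at a point outside $\sW$.

(b) On the convex set $\sC\cap\operatorname{int}\sW$, the function $\bbD$ is real, continuous and nonzero. It is positive at $0$, hence everywhere on this set. There we obtain
\[
\nn{J}_t=\bbJ(t)+2\nn{J^-}_t\le\lambda+C,
\]
and Fatou's lemma extends this bound to the closure. If $\sC$ contained a point $t'\notin\sW$, we could apply Lemma~\ref{lem:zeros}(iii) at the point where $[0,t']$ meets $\partial\sW$, again a contradiction. So $\overline\sC$ is a compact subset of $\sW$ on which $\nn{J}_t$ is finite. It contains no vector dual to $s$, and thus $\nu(s)<|s|$. \qed

\subsection{The singularities of $\bbJ$}

Assume (H1) and (H2). Write $x=\rho s+Ly$, so that $\rho=t\cdot x$, and let $\Delta(x)=|x|-t\cdot x$. By (H1) and convexity, $\Delta$ vanishes only on the ray $\R_+s$. It is at least a constant times $|x|$ outside any cone around $s$, and $\Delta(x)\ge c_1\nn{y}^2/|x|$ everywhere.

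Let $c_0=\min(1,c_1/2)$, and let $\sR$ be the set of $z\in\mathbb{C}^d$ such that
\[
\Re z=(1-\varepsilon)t+v,\qquad 0<\varepsilon\le\tfrac12,\qquad v\cdot s=0,\qquad \nn{L^Tv}^2\le c_0\varepsilon .
\]
On $\sR$ we have $|v\cdot x|\le\nn{L^Tv}\nn{y}\le\frac14\Delta(x)+\frac12\varepsilon|x|$. Therefore
\begin{equation}\label{eq:decay}
\Re z\cdot x-|x|\le-\tfrac12\varepsilon|x|-\tfrac14\Delta(x),
\end{equation}
and in particular $\Re z\in\operatorname{int}\sW$. Given $q\in Q$, we use the coordinates
\[
\zeta=z-t+iq,\qquad \omega=-\zeta\cdot s,\qquad \kappa=-iL^T\zeta,\qquad w=\omega+\tfrac12\kappa\cdot\kappa ,
\]
where the dot product is bilinear. Then $\zeta\cdot x=-\omega\rho+i\kappa\cdot y$, and $t\cdot\nabla_z$ acts as $-\partial_w$ on functions of $w$. On $\sR$,
\[
\Re w=\varepsilon-\tfrac12\nn{L^Tv}^2+\tfrac12\nn{\Re\kappa}^2\ge\tfrac12\bigl(\varepsilon+\nn{\Re\kappa}^2\bigr)>0,
\]
so $|w|$ is comparable to $|\omega|+\nn{\kappa}^2$.

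\begin{lemma}\label{lem:sing}
Let $n\ge0$, $p=\gamma+n$ and $\bbJ_n=(t\cdot\nabla)^n\bbJ$. On $\sR$, the function $\bbJ_n$ is bounded outside any neighborhood of the points $t-iq$, $q\in Q$, taken modulo $2\pi i\Z^d$. As $z\to t-iq$ in $\sR$,
\[
\bbJ_n(z)=(1+o(1))\,A_qV\times\begin{cases}\Gamma(p)\,w^{-p}&\text{if }p>0,\\ \ln(1/|w|)&\text{if }p=0.\end{cases}
\]
If $p<0$, the series for $\bbJ_n$ converges absolutely and uniformly on $\overline\sR$.
\end{lemma}

\begin{proof}
Take a smooth cutoff $\Psi(x)=\Psi_1(\rho)\Psi_2(y/\rho)$, with $\Psi_1=1$ near infinity and $\Psi_2=1$ near $0$. We choose it supported where $\rho\ge2$, $\nn{y}/\rho$ is small, and (H1) and (H2) apply. By~\eqref{eq:decay}, the contribution of $(1-\Psi)J$ converges absolutely and uniformly on $\overline\sR$. For each $q$, it remains to study
\[
\sum_xf(x)e^{\zeta\cdot x},\qquad f=\Psi\rho^na_qe^{-\Delta}.
\]

The function $\Delta$ is homogeneous of degree one and vanishes to second order at $y=0$. On the support of $\Psi$ and for $j+|m|\ge1$, this gives
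\[
|\partial_\rho^j\partial_y^m\Delta|\le C\rho^{-j-|m|/2}(1+\nn{y}^2/\rho).
\]
Together with~\eqref{eq:decay}, we obtain, for all $j$ and $m$,
\begin{equation}\label{eq:symbol}
\bigl|e^{\zeta\cdot x}\,\partial_\rho^j\partial_y^mf\bigr|\le C_{j,m}\,\rho^{\alpha+n-j-|m|/2}e^{-c_2\nn{y}^2/\rho}.
\end{equation}
The case $j=|m|=0$ proves the assertion for $p<0$.

Choose a smooth function $\vartheta\ge0$, compactly supported in $(1,2)$, with $\int_0^\infty\vartheta(1/R)\,\dd R/R=1$. Then
\[
I(\zeta):=\int f e^{\zeta\cdot x}\dd x=\int_1^\infty I_R(\zeta)\frac{\dd R}{R},\qquad I_R(\zeta):=\int\vartheta(\rho/R)\,fe^{\zeta\cdot x}\dd x .
\]
Integrating by parts in $\rho$ or in $y$ and using~\eqref{eq:symbol}, we find, for every $N$,
\begin{equation}\label{eq:IR}
|I_R(\zeta)|\le C_NR^{p}(1+R|w|)^{-N}.
\end{equation}
Thus $I=O(|w|^{-N})$ when $|w|$ is bounded below. By Poisson summation, $\sum_xfe^{\zeta\cdot x}=\sum_{l\in\Z^d}I(\zeta+2\pi il)$. This proves the boundedness assertion, and shows that $\bbJ_n=I(\zeta)+O(1)$ near $t-iq$.

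Let $p>0$ and $\delta=|w|\to0$. Passing to a subsequence, we may assume that $(\omega/\delta,\kappa/\sqrt\delta)$ converges. Then $w/\delta\to w'$, with $|w'|=1$ and $\Re w'\ge0$. Rescale $\rho$ by $1/\delta$ and $y$ by $1/\sqrt\delta$. The rescaled function $\delta^{\alpha+n}f$ converges to $A_q\rho^{\alpha+n}e^{-\nn{y}^2/2\rho}$. Dominated convergence, based on~\eqref{eq:symbol}, and a Gaussian integration in $y$ give
\[
\delta^pI_{R/\delta}(\zeta)\longrightarrow A_qV\int_0^\infty\vartheta(\rho/R)\,\rho^{p-1}e^{-w'\rho}\,\dd\rho .
\]
By~\eqref{eq:IR}, we may integrate this limit against $\dd R/R$. For $\Re w'>0$, Fubini's theorem gives the value $A_qV\Gamma(p)(w')^{-p}$. The integral over $R$ converges uniformly in $w'$, again by integration by parts, so the same value holds for $\Re w'=0$.

For $p=0$, write $\bbJ_n(z)=\bbJ_n(z-t/4)+\int_0^{1/4}\bbJ_{n+1}(z-\tau t)\,\dd\tau$. The first term is bounded. Replacing $z$ by $z-\tau t$ replaces $w$ by $w+\tau$, so the case $p=1$ gives the result.
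\end{proof}

\subsection{Proof of Theorem~\ref{thm:phase}}

(a) If $\gamma<0$, then $\bbJ$ is bounded on $[0,t)+i\R^d$. Suppose that $0\le\gamma<2\varphi/\pi$. Near $t-iq$, Lemma~\ref{lem:sing} gives $\arg\bbJ=\arg A_q-\gamma\arg w+o(1)$, with $|\arg w|<\pi/2$. Hence $\arg\bbJ$ stays a positive distance from $2\pi\Z$ near these points. Elsewhere $\bbJ$ is bounded. Since $\hat r$ is uniformly bounded, in both cases we have, for $\lambda$ large,
\begin{equation}\label{eq:lower}
|\bbD(z)|\ge c_3\bigl(\lambda+|\bbJ(z)|\bigr)\qquad\text{on }[0,t)+i\R^d .
\end{equation}
By Lemma~\ref{lem:zeros}(ii), $[0,t)\subset\operatorname{int}\sC$, and so $\nu(s)\ge1$. The equality for $\gamma\ne1$ is proved at the end of Section~\ref{sec:failure}.

(b) Put $\delta=\lambda^{-1/\gamma}$ and $B_q=A_qV\Gamma(\gamma)$. The number $\mu$ is the largest real part of a solution of $B_qw^{-\gamma}=1$ with $\Re w>0$ and $q\in Q$.

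Fix $\mu_+>\mu$. We claim that $t_0=(1-\mu_+\delta)t\in\sC$ for $\lambda$ large. Otherwise, along a sequence $\lambda\to\infty$, the function $\bbD$ has a zero on $[0,t_0]+i\R^d$. At these zeros $\bbJ\sim\lambda$. By Lemma~\ref{lem:sing}, a subsequence tends to some $t-iq$, with $B_q(w/\delta)^{-\gamma}\to1$. But $\Re w/\delta\ge\mu_+$, which contradicts the definition of $\mu$. Thus $\nu(s)\ge1-\mu_+\delta$.

Now fix $0<\mu_-<\mu$, and choose $\mu_+>\mu$ with $\mu_+-c_0\mu_-/2<\mu$. Suppose that, along a sequence $\lambda\to\infty$, there is $t'\in\sC$ with $t'\cdot s\ge1-\mu_-\delta$. Write the points of the segment $[t_0,t']\subset\sC$ as $(1-e\delta)t+\sqrt\delta\,v$, with $v\cdot s=0$. Starting from $t_0$, let $t_1$ be the first point at which $e=\mu_-$ or $\nn{L^Tv}^2=c_0\mu_-$. Its coordinates satisfy $\mu_-\le e\le\mu_+$ and
\[
e-\tfrac12\nn{L^Tv}^2\le\max\bigl(\mu_-,\ \mu_+-\tfrac12c_0\mu_-\bigr)<\mu .
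\]
Pass to a subsequence along which these coordinates converge.

Choose $q$ and $w_*$ with $B_qw_*^{-\gamma}=1$ and $\Re w_*=\mu$. For complex $\xi$ with $0<\Re\xi<1$, consider
\[
z(\xi)=t_0+\xi(t_1-t_0)-iq-i\delta(\Im w_*)\,t .
\]
This point belongs to $\sR$, its real part belongs to $\sC$, and
\[
w/\delta\longrightarrow P(\xi):=\mu_++\xi(e-\mu_+)-\tfrac12\xi^2\nn{L^Tv}^2+i\Im w_* .
\]
Since $\Re P(0)>\mu>\Re P(1)$, there is a real $\xi_0\in(0,1)$ with $P(\xi_0)=w_*$. By Lemma~\ref{lem:sing}, $\bbD(z(\xi))/\lambda\to1-B_qP(\xi)^{-\gamma}$ uniformly near $\xi_0$. The limit is nonconstant and vanishes at $\xi_0$. By Hurwitz's theorem, $\bbD(z(\xi))$ has a zero near $\xi_0$, contradicting Lemma~\ref{lem:zeros}(i). Hence $\nu(s)\le1-\mu_-\delta$ for $\lambda$ large. \qed

\smallskip
The slow decay in case (b) does take place near the direction $s$. Indeed, outside any fixed cone around $s$, we have $t\cdot x\le(1-\eta)|x|$ for some $\eta>0$. For $\lambda$ large, \eqref{eq:Neumann} gives $\sum_x|G(x)|e^{(1-\eta)|x|}<\infty$. The divergence of $\nn{G}_{\tau t}$ for $\nu(s)<\tau<1$ therefore comes from inside the cone.

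\section{Failure of Ornstein--Zernike asymptotics}\label{sec:failure}

\begin{theorem}\label{thm:asymp}
Assume (H1), (H2) and $\gamma<2\varphi/\pi$, and fix $\beta,h$ in the dilute regime. As $x\to\infty$ within bounded distance of the ray $\R_+s$,
\[
\beta G(x)=\frac{\ell(|x|)\,e^{-|x|}}{|x|^{|\gamma|+(d+1)/2}}\Bigl(\sum_{q\in Q}E_qe^{iq\cdot x}+o(1)\Bigr).
\]
Here $\ell(\rho)=(\ln\rho)^{-2}$ if $\gamma=0$, $\ell\equiv1$ otherwise, and
\[
E_q=\begin{cases}
\beta^2A_q\,\bbG(t-iq)^2&\text{if }\gamma<0,\\[3pt]
\dfrac{1}{V^2A_q}&\text{if }\gamma=0,\\[10pt]
\dfrac{\gamma\sin(\pi\gamma)}{\pi V^2A_q}&\text{if }0<\gamma<2 .
\end{cases}
\]
\end{theorem}

For $\gamma<0$, this extends the proportionality between $G$ and $J$ found in~\cite{AOV-sat} to signed couplings in the dilute regime. The other two cases have no ferromagnetic counterpart. For the couplings of Theorem~\ref{thm:AF}, we have $|x|=c\nn{x}$, $A_0=-c^{-\alpha}$ and $V=(2\pi)^{(d-1)/2}c^{-d}$, which gives~\eqref{eq:AFasymp}. The proof is a multidimensional form of singularity analysis~\cite{FO}.

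\begin{proof}
Choose an integer $N$ such that $p:=N-|\gamma|>(d+1)/2$, and let $U=(t\cdot\nabla)^N(1/\bbD)$. With $\rho=t\cdot x$, Fourier inversion gives
\begin{equation}\label{eq:inversion}
\beta\rho^NG(x)=\int_{[-\pi,\pi]^d}U(z)e^{-z\cdot x}\frac{\dd k}{(2\pi)^d},\qquad z=(1-1/\rho)t+ik .
\end{equation}
By~\eqref{eq:lower} and Lemma~\ref{lem:sing}, $U$ is bounded away from the points $t-iq$. That part of the integral is $O(e^{-\rho})$, which is negligible because $p>(d+1)/2$. We claim that, as $z\to t-iq$ in $[0,t)+i\R^d$,
\begin{equation}\label{eq:U}
U(z)=(E_q+o(1))\,V\Gamma(p)\,w^{-p}\,\ell(1/|w|).
\end{equation}

Write $\bbD_n=(t\cdot\nabla)^n\bbD$. The chain rule expresses $U$ as $-\bbD_N/\bbD^2$ plus a linear combination of the terms
\[
\bbD_{n_1}\cdots\bbD_{n_j}/\bbD^{j+1},\qquad j\ge2,\quad n_i\ge1,\quad n_1+\dots+n_j=N .
\]

If $\gamma<0$, then $\nn{J}_t<\infty$, so~\eqref{eq:Neumann} gives $t\in\sC$, and $1/\bbD\to\beta\bbG(t-iq)\neq0$. Choose $g$ with $\max(|\gamma|/2,|\gamma|-1)<g<|\gamma|$. Lemma~\ref{lem:sing} gives $\bbD_n=O(|w|^{-\max(n-g,0)})$. A term with $j\ge2$ is therefore $O(1+|w|^{2g-N}+|w|^{g+1-N})=o(|w|^{-p})$. The remaining term gives~\eqref{eq:U}.

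If $\gamma=0$, then $\bbD\sim-A_qV\ln(1/|w|)$ and $\bbD_n\sim-A_qV\Gamma(n)w^{-n}$ for $n\ge1$. The terms with $j\ge2$ are smaller than $\bbD_N/\bbD^2$ by a logarithmic factor, and~\eqref{eq:U} follows.

If $\gamma>0$, then $\bbD_n\sim-B_q(-\partial_w)^nw^{-\gamma}$ for all $n\ge0$, with $B_q=A_qV\Gamma(\gamma)$. Every term has order $|w|^{\gamma-N}$, and summing their leading parts gives
\[
U=-B_q^{-1}(-\partial_w)^Nw^\gamma+o(|w|^{-p})=-\frac{\Gamma(p)}{B_q\Gamma(-\gamma)}\,w^{-p}+o(|w|^{-p}).
\]
The identity $1/(\Gamma(\gamma)\Gamma(-\gamma))=-\gamma\sin(\pi\gamma)/\pi$ yields~\eqref{eq:U}.

In the part of~\eqref{eq:inversion} near $k=-q$, substitute $\xi=\rho\,(k+q)\cdot s$ and $\eta=\sqrt\rho\,L^T(k+q)$. Then
\[
\rho w=w':=1-i\xi+\tfrac12\nn{\eta}^2,\qquad e^{-z\cdot x}=e^{-\rho+iq\cdot x}\,e^{1-i\xi-i\eta\cdot y/\sqrt\rho},
\]
and $\dd k=|\det(s,L)|^{-1}\rho^{-(d+1)/2}\dd\xi\,\dd\eta$. The transverse coordinate $y$ is bounded. For $1\le|w'|\le\rho/2$, we have $\ell(\rho/|w'|)/\ell(\rho)\le C(1+\ln|w'|)^2$. Moreover, $|w'|^{-p}(1+\ln|w'|)^2$ is integrable, since $p>(d+1)/2$. Dominated convergence therefore applies. Laplace inversion in $\xi$ gives
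\[
\Gamma(p)\iint(w')^{-p}e^{1-i\xi}\,\dd\xi\,\dd\eta=2\pi\int e^{-\nn{\eta}^2/2}\dd\eta=(2\pi)^{(d+1)/2}.
\]
By the definition of $V$, the point $q$ contributes $\rho^{p-(d+1)/2}\ell(\rho)e^{-\rho}(E_qe^{iq\cdot x}+o(1))$ to~\eqref{eq:inversion}. Since $|x|=\rho+O(1/\rho)$, the theorem follows.
\end{proof}

Suppose that $\gamma\ne1$, so that every $E_q$ is nonzero. Distinct characters of $\Z^d$ are linearly independent on a sufficiently large box. Consequently, every translate of this box contains a point where $|\sum_qE_qe^{iq\cdot x}|$ exceeds a fixed positive constant. No $t'$ with $t'\cdot s>1$ can then belong to $\sC$, which completes the proof of Theorem~\ref{thm:phase}(a). The algebraic prefactor in Theorem~\ref{thm:asymp} is smaller than the one in~\eqref{eq:OZ} by at least a factor of order $|x|$, so OZ asymptotics fail.

\section{The marginal cases of the isotropic antiferromagnet}

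Theorem~\ref{thm:phase} with $\varphi=\pi$ proves Theorem~\ref{thm:AF} for $\gamma\notin\{1,2\}$. We now treat these two values. Let $T=\{z:\nn{\Re z}\le c\}$, and let $S$ be the real sphere of radius $c$. We work modulo $2\pi i\Z^d$.

\subsection{Expansion near the sphere}

For $p=0,1,2$, set
\[
k_p(x)=\int_1^\infty\tau^{p-1}e^{-c^2\tau}(4\pi\tau)^{-d/2}e^{-\nn{x}^2/4\tau}\,\dd\tau .
\]
Write $R=\nn{x}$. For $R\ge1$, extending the integral to $(0,\infty)$ changes it by $O(e^{-R^2/8})$ and produces a multiple of $R^{p-d/2}K_{p-d/2}(cR)$. The standard expansion of this Bessel function~\cite[\S10.40]{DLMF} gives
\begin{equation}\label{eq:Bessel}
k_p(x)=\frac{C_0\,e^{-cR}}{(2c)^{p}R^{(d+1)/2-p}}\Bigl(1+\frac{e_p-1}{8cR}+\frac{(e_p-1)(e_p-9)}{128c^2R^2}+O(R^{-3})\Bigr),
\end{equation}
where $e_p=(2p-d)^2$ and $C_0>0$ does not depend on $p$.

With $u(z)=c^2-z\cdot z$, Poisson summation gives
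\[
\sum_xk_p(x)e^{z\cdot x}=\sum_{l\in\Z^d}\int_1^\infty\tau^{p-1}e^{-\tau u(z+2\pi il)}\,\dd\tau .
\]
This function is holomorphic near every point of $T\setminus S$, since $\Re u>0$ there. Near $S$, it equals $\ln(1/u)$, $u^{-1}$ or $u^{-2}$, for $p=0,1,2$ respectively, plus a holomorphic function that is real at real points.

By~\eqref{eq:Bessel}, $-C_0J_x$ is a linear combination of the $k_p$ with $p\le\gamma$, up to an error $O(R^{-(d+3)/2}e^{-cR})$. For $\gamma=1$, the combination is $2ck_1-\frac{e_1-1}{8c}k_0$. For $\gamma=2$, it is
\[
4c^2k_2-\frac{e_2-1}{4}\,k_1+\frac{(e_2-1)\bigl(2(e_1-1)-(e_2-9)\bigr)}{128c^2}\,k_0 .
\]
The Laplace transform of the error converges uniformly on $T$, because the sum of $e^{\Re z\cdot x-c\nn{x}}$ over a unit shell of radius $R$ is $O(R^{(d-1)/2})$. Thus $\bbJ$ extends continuously to $T\setminus S$.

In this section, put $w=c-\sqrt{z\cdot z}$ near $S$, so that $u=w(2c-w)$. We have $\Re w\ge0$ on $T$, because $\Re\sqrt{z\cdot z}\le\nn{\Re z}$. Substitution gives
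\begin{equation}\label{eq:exp}
-C_0\bbJ=\begin{cases}
w^{-1}+b_0\ln(1/w)+H&(\gamma=1),\\
w^{-2}+b_1w^{-1}+b_0\ln(1/w)+H&(\gamma=2),
\end{cases}
\end{equation}
where $H$ is continuous on $T$ near $S$ and real at real points. The coefficients are
\begin{align*}
\gamma=1:&\qquad b_0=-\frac{(d-1)(d-3)}{8c},\\
\gamma=2:&\qquad b_1=\frac{(d-1)(7-d)}{8c},\qquad b_0=\frac{(d^2-1)(d-3)(d-5)}{128c^2}.
\end{align*}

\subsection{The case $\gamma=1$, and the case $\gamma=2$ with $2\le d\le7$}

We first show that $\bbD$ has no zero on $T\setminus S$ when $\beta$ is small. Otherwise, there are zeros along a sequence $\lambda=1/\beta\to\infty$. They approach $S$ and satisfy $w^{-\gamma}\sim-C_0\lambda$. For $\gamma=1$, this contradicts $\Re w\ge0$.

For $\gamma=2$, it forces $|\arg w|\to\pi/2$. By conjugation, we may assume $\Im w>0$. Then
\[
\Im w^{-2}\le0,\qquad \Im w^{-1}\to-\infty,\qquad \Im\ln(1/w)\to-\pi/2,
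\]
while $\Im H$ and $\Im\hat r$ tend to $0$. For $2\le d\le6$ we have $b_1>0$. For $d=7$ we have $b_1=0$ and $b_0>0$. In both cases $\Im\bbD<0$ eventually, a contradiction. By Lemma~\ref{lem:zeros}(ii), $\sC$ contains the open ball of radius $c$.

Suppose that $b_0\ne0$ and $\nu(s)>c$. Then $\sC$ contains this open ball and a point $t'$ with $t'\cdot s>c$. By convexity, $cs\in\operatorname{int}\sC$. Hence $\bbG((c-w)s)$ is holomorphic near $w=0$, and $\bbJ=\lambda-\hat r-1/(\beta\bbG)$ extends meromorphically along this line. After subtracting the poles in~\eqref{eq:exp}, we get a meromorphic function asymptotic to $b_0\ln(1/w)$ as $w\downarrow0$. No such function exists, so $\nu(s)=c$.

The remaining cases, with $b_0=0$, are exactly the four pairs in Theorem~\ref{thm:AF}. For these, $|\gamma-d/2|=\frac12$. Since $K_{\pm1/2}(a)=\sqrt{\pi/2a}\,e^{-a}$, the coupling $J$ is a multiple of $k_\gamma$ up to $O(e^{-R^2/8})$. Thus $\bbD$ is holomorphic and nonzero near every point of $T\setminus S$. Near $S$, it is a nonzero multiple of $u^{-\gamma}$ plus a holomorphic function. It follows that $1/\bbD$ is holomorphic in a neighborhood of $T$, hence, by periodicity, in the tube over a larger ball. Its Laurent series converges absolutely there, so $\nu(s)>c$.

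\subsection{The case $\gamma=2$ with $d\ge8$ or $d=1$}

Let $d\ge8$, so that $b_1<0$. On the line $z=(c-1/v)s$, with $\Re v>0$ and $|v|$ large, \eqref{eq:exp} gives
\[
C_0\bbD=v^2+b_1v+C_0\lambda+O(\ln|v|),
\]
uniformly in the unit vector $s$. The quadratic has a root with real part $|b_1|/2$ and modulus of order $\sqrt\lambda$. On the circle of radius $|b_1|/4$ around this root, its modulus is of order $\sqrt\lambda$. By Rouch\'e's theorem, $\bbD$ has a zero inside the circle, and there $\Re(1/v)\ge c_4/\lambda$. By Lemma~\ref{lem:zeros}(i), $\sC$ is contained in the ball of radius $c-c_4/\lambda$.

Let $d=1$, so that $\alpha=1$. With $z=c-w$,
\[
-\bbJ=\frac1{4\sinh^2(w/2)}+g(w),\qquad g(w)=\sum_{x\ge1}xe^{-(2c-w)x}.
\]
Hence $\bbD=\lambda+w^{-2}+H_1(w)$, where $H_1$ is holomorphic and uniformly bounded on a fixed disc around $0$, and real on the real axis. By the last assertion of Lemma~\ref{lem:OZ}, $H_1'(0)=g'(0)+O(\beta)$, and $g'(0)>0$. Rouch\'e's theorem gives a zero with $w\sim i\lambda^{-1/2}$. The imaginary part of the equation $\bbD=0$ reads
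\[
\frac{2\Re w}{|w|^4}=g'(0)+o(1).
\]
Thus $\Re w>0$, and Lemma~\ref{lem:zeros}(i) gives $\nu(\pm1)<c$. This completes the proof of Theorem~\ref{thm:AF}. \qed

\section{Conclusion}

At high temperature or small density, the summability criterion for saturation remains sufficient for couplings of any sign. Its necessity relies on ferromagnetism. For smooth, possibly oscillating prefactors, the threshold is $\alpha+(d+1)/2=2\varphi/\pi$. Between the ferromagnetic threshold and this one, $G$ has a reflected prefactor and an amplitude inversely proportional to that of the interaction, except at $\gamma=1$, where screening is possible.

Several questions are not settled here. At the threshold, subleading terms of $J$ matter, and we have decided the outcome only for the isotropic antiferromagnet and under the hypotheses of Theorem~\ref{thm:sum}. Above the threshold, we have determined $\nu$ to leading order but have not proved the oscillating form of~\eqref{eq:OZ} that one expects. Directions of vanishing curvature are covered only by Theorem~\ref{thm:sum}. Finally, all our results are perturbative. Without monotonicity in $\beta$, we do not know whether the saturated temperatures form an interval.

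\begin{thebibliography}{99}
\bibitem{OZ} L. S. Ornstein and F. Zernike, Proc. Akad. Sci. (Amsterdam) \textbf{17}, 793 (1914).
\bibitem{Zernike} F. Zernike, Proc. Akad. Sci. (Amsterdam) \textbf{18}, 1520 (1916).
\bibitem{AIOV-PRE} Y. Aoun, D. Ioffe, S. Ott, and Y. Velenik, \emph{Failure of Ornstein--Zernike asymptotics for the pair correlation function at high temperature and small density}, arXiv:2105.03618.
\bibitem{AIOV-CMP} Y. Aoun, D. Ioffe, S. Ott, and Y. Velenik, \emph{Non-analyticity of the correlation length in systems with exponentially decaying interactions}, arXiv:2011.09802.
\bibitem{AOV-sat} Y. Aoun, S. Ott, and Y. Velenik, \emph{On the two-point function of the Potts model in the saturation regime}, arXiv:2207.02193.
\bibitem{AOV-OZ} Y. Aoun, S. Ott, and Y. Velenik, \emph{Ornstein--Zernike behavior for Ising models with infinite-range interactions}, arXiv:2112.13057.
\bibitem{AK} Y. Aoun and K. Khettabi, \emph{On the two-point function of the Ising model with infinite range-interactions}, arXiv:2302.13044.
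\bibitem{LS} Y. Liu and G. Slade, \emph{Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation}, arXiv:2605.15545.
\bibitem{HAE} P. Hopkins, A. J. Archer, and R. Evans, \emph{Asymptotic decay of pair correlations in a Yukawa fluid}, arXiv:cond-mat/0512391.
\bibitem{CN} S. Chakrabarty and Z. Nussinov, \emph{High temperature correlation functions: universality, extraction of exchange interactions, divergent correlation lengths and generalized Debye length scales}, arXiv:1008.2964.
\bibitem{GL} A. Garsia and J. Lamperti, Comment. Math. Helv. \textbf{37}, 221 (1962).
\bibitem{AM} A. Alastuey and Ph. A. Martin, J. Stat. Phys. \textbf{39}, 405 (1985).
\bibitem{Israel} R. B. Israel, Commun. Math. Phys. \textbf{50}, 245 (1976).
\bibitem{Barvinok} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions} (Springer, 2016).
\bibitem{Spencer} T. Spencer, Commun. Math. Phys. \textbf{44}, 143 (1975).
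\bibitem{PL} P. J. Paes-Leme, Ann. Phys. (N.Y.) \textbf{115}, 367 (1978).
\bibitem{FV} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017), Chap.~6.
\bibitem{FO} P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. \textbf{3}, 216 (1990).
\bibitem{DLMF} F. W. J. Olver \emph{et al.}, eds., \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\end{thebibliography}

\end{document}
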